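\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ind}[1]{\mathrm{I}\{#1\}}
\newcommand{\Risk}{\mathcal{R}}

\title{Making censored pairs count without an outcome model:\\ signed tie weighting and minimax limits for win statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Win statistics move to a lower priority outcome only after a tie on every higher priority outcome. When censoring hides whether a tie is genuine, current estimators either discard the lower priority comparison or predict the tie from a joint outcome model. We determine how much can be recovered without such a model when components are censored separately, each being ascertained with probability at least $\mu$. We propose signed tie weighting, which lets every apparent tie descend and cancels the resulting bias with negative weights. For survival hierarchies, $\mu>1/2$ and $n$ patients per arm, the net benefit estimator is exactly unbiased, with variance at most $(3-2\mu)/(\mu n)+O(n^{-2})$ for every joint outcome law and every number $Q$ of components. Inverse probability weighting can have variance $\mu^{-Q}/n$. We prove that $(3-2\mu)/\mu$ is the exact minimax constant over hierarchies of all depths, and that it is also attained with unknown censoring distributions. For $\mu<1/2$ the minimax squared error is $n^{-\mu/(1-\mu)}$ up to logarithms. Equivalence margins change the answer: the threshold for root-$n$ estimation rises from $1/2$ to $1/\sqrt3$, and below it the exponent is $2\mu^2/(1-\mu^2)$.
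\end{abstract}

\section{Introduction}

A hierarchical composite endpoint ranks several outcomes by clinical importance. A treated patient and a control patient are compared on the first outcome, then on the second if they tie, and so on. The resulting win and loss probabilities give the win ratio, net benefit and win odds (Finkelstein and Schoenfeld, 1999; Buyse, 2010; Pocock et al., 2012). Fixing a restriction time makes these quantities free of the censoring distribution (Oakes, 2016; Mao, 2024), but it leaves the problem of estimating them from incomplete follow-up.

The main obstacle is the censoring-induced tie. A lower priority comparison may be fully observed while the tie needed to reach it is unconfirmed. Inverse probability of censoring weighting (IPCW) drops such comparisons and reweights the others (Dong et al., 2020; Cui et al., 2025). Fang and Li (2026a) recover them by conditional tie weighting, which estimates the probability of a genuine tie from a joint model of the event times. Fang and Li (2026b) develop a doubly robust estimator that is efficient when its working models are correct. Both papers assume that one censoring time applies to all components, and Fang and Li (2026a) also set equivalence margins aside.

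The obstacle is more serious when components come from different sources, such as registries, hospital records, laboratory visits and questionnaires. Each can then be censored or missed separately. Liu et al.\ (2026) address this for ordinal components by weighting, at level $q$, the patients whose first $q$ components are all observed. The fraction of such patients can fall geometrically with $q$, and a joint outcome model becomes harder to specify as components are added. It is natural to ask whether this loss is unavoidable. How accurately can win statistics be estimated with no model for the outcomes, and how does the answer depend on the depth of the hierarchy?

We answer this question in the minimax sense. For survival hierarchies in which each component is ascertained with probability at least $\mu>1/2$, a closed-form estimator has a variance bound free of the depth (Theorem 1). No estimator improves on its leading constant (Theorem 2). In the worst case, a hierarchy of any depth costs no more than a complete-case analysis of three components. The minimax constant rises to $4$ as $\mu$ falls to $1/2$, and is infinite below that value. We also find the minimax exponents for general ordered components and for arbitrary comparison rules (Theorem 3). These differ, so equivalence margins have a statistical cost when components are missing.

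Our approach builds on the literature on lossy population recovery, which estimates the probability of a binary string from samples with erased coordinates. Alternating unbiased weights appear there in Dvir et al.\ (2012), and earlier in the species estimator of Good and Toulmin (1956). Following Moitra and Saks (2013), Polyanskiy et al.\ (2017) established the threshold $1/2$ and the exponent $\mu/(1-\mu)$ for that one-sample problem; see also De et al.\ (2017). Theorems 2(b) and 3(a) carry those rates over to win statistics, and Lemma 2 adapts their lower-bound construction. The exact minimax constant, its attainment under unknown censoring, and the two-sample threshold $1/\sqrt3$ with its exponent are, to our knowledge, new.

\section{Signed tie weighting for restricted win statistics}

\subsection{Restricted win estimands}

A patient in arm $a\in\{0,1\}$ has baseline covariates $Z$ and outcomes $Y_1,\dots,Y_Q$, listed in decreasing priority and evaluated at a restriction time $\tau$. Larger values are better, and the joint law in each arm is unrestricted. For independent patients from the two arms, let $\pi_t$ and $\pi_c$ be the probabilities that the treated patient wins and loses. The net benefit is $\Delta=\pi_t-\pi_c$, the win ratio is $\pi_t/\pi_c$, and the win odds is $(1+\Delta)/(1-\Delta)$. We consider three classes of hierarchies.

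\emph{Event hierarchies} (class E) have $Y_q=T_q\wedge\tau$ for event times $T_q$. If $T_q<\tau$, the patient has an event at \emph{position} $(q-1)\tau+T_q$. The patient's position $V$ is the smallest of these, or $Q\tau$ if there is no event. The patient with the larger position wins. For continuous event times this is exactly the estimand of Fang and Li (2026a). An event precluded by death can be given $T_q=\infty$. The last component may also be a bounded score, rescaled to $[0,\tau)$.

\emph{Ordered hierarchies} (class O) have real-valued components of any type, including binary, ordinal and count outcomes. The first component on which the two patients differ decides the pair.

\emph{General hierarchies} (class G) have arbitrary known rules $s_q(y,y')\in\{1,0,-1\}$, and the first nonzero $s_q$ decides the pair. An equivalence margin $m_q$ corresponds to $s_q(y,y')=\sgn(y-y')\Ind{|y-y'|>m_q}$.

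\subsection{Censoring-induced ties and the limits of nonnegative weights}

Let $R_q=1$ if $Y_q$ is ascertained, that is, observed exactly. Under a component-specific censoring time $C_q$, we have $R_q=\Ind{C_q\ge Y_q}$. We use the following conditions.

\begin{itemize}
\item[(A1)] The two arms are independent, and each consists of $n\ge2$ i.i.d.\ patients.
\item[(A2)] Let $g_q$ be the conditional probability that $R_q=1$ given the arm, $Z$, all the outcomes, and the censoring records of components $1,\dots,q-1$. Then $g_q\ge\mu>0$, and $g_q$ is known whenever $R_q=1$.
\end{itemize}

For example, suppose the $C_q$ are independent of each other and of the outcomes given $Z$. Then $g_q=G_{q,a}(Y_q\mid Z)$, where $G_{q,a}(t\mid Z)=\Pr(C_q\ge t\mid Z)$ in arm $a$. Condition (A2) also allows censoring to depend on earlier missingness and on observed higher priority outcomes. Dropout that censors all components at once is added in Section 3.3. For event hierarchies we also treat unknown censoring laws.

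\begin{itemize}
\item[(A2$'$)] Within each arm, $C_1,\dots,C_Q$ are independent of each other and of the outcomes. Their laws are unknown, and every $C_q\wedge\tau$ is recorded.
\end{itemize}

Under (A2$'$) we set $g_q=\widehat G_{q,a}(Y_q)$, where $\widehat G_{q,a}(t)$ is the fraction of arm $a$ with $C_q\ge t$. We write $\widehat\mu=\min_{q,a}\widehat G_{q,a}(\tau)$.

All lower bounds use the \emph{erasure mechanism}. In it, each component is independently either followed through $\tau$, with probability $\mu$, or censored at time zero. The first lower bound shows that the loss suffered by IPCW is shared by every nonnegative unbiased estimator.

\begin{proposition}
Consider an event hierarchy under the erasure mechanism with $\mu<1$. There is an outcome law at which every nonnegative estimator of $\pi_t$ that is unbiased for all outcome laws has variance at least $\mu^{-Q}/n-1$. If the estimator is the average of a fixed nonnegative score over all treated--control pairs, its variance there is at least $(\mu^{-Q}-1)/n$.
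\end{proposition}

To avoid exponential growth, a method must therefore use an outcome model, accept bias, or allow negative values.

\subsection{Signed tie weighting}

Consider one patient in an event hierarchy. Let $V_1<\dots<V_D$ be the positions of all the patient's events, observed or not, and put $V_{D+1}=Q\tau$, so that $V=V_1$. Let $R_{(j)}$ and $g_{(j)}$ refer to the component of the $j$th event. Define
\[
t_j=1-R_{(j)}/g_{(j)},\qquad \varepsilon_0=1,\qquad \varepsilon_j=t_1\cdots t_j .
\]
With $\delta_x$ denoting a point mass, we replace the patient by the signed distribution
\begin{equation}\label{eq:F}
\widehat F=\sum_{j=1}^{D}\varepsilon_{j-1}\frac{R_{(j)}}{g_{(j)}}\,\delta_{V_j}+\varepsilon_D\,\delta_{Q\tau}.
\end{equation}
A missed event has $t_j=1$ and receives no mass, so $\widehat F$ depends only on the observed events. The signed tie weighting estimator is
\begin{equation}\label{eq:stw}
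\widehat\pi_t=\frac1{n^2}\sum_{i=1}^n\sum_{k=1}^n\iint\Ind{x>y}\,d\widehat F_{1i}(x)\,d\widehat F_{0k}(y).
\end{equation}
We define $\widehat\pi_c$ symmetrically and put $\widehat\Delta=\widehat\pi_t-\widehat\pi_c$. Computation requires one sort of the observed events.

The rule has a simple reading. A component with no observed event passes all its weight down the hierarchy, whether the tie is genuine or censoring-induced. A component with an observed event takes $1/g$ times the incoming weight and passes down the nonpositive multiple $1-1/g$. Suppose death ranks above hospitalization. A hospitalization counts in full even if vital status is censored. If both events are seen, the hospitalization receives negative weight. On average, this cancels the credit given to hospitalizations of patients whose deaths were missed.

The weights remain stable because $|1-1/g|\le\rho$, where
\[
\rho=(1-\mu)/\mu ,
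\]
and $\rho<1$ when $\mu>1/2$. Removing the first observed event gives $\widehat F=g^{-1}\delta_x+(1-g^{-1})\widehat F'$, where $\widehat F'$ is built from the remaining events. Since $1/\mu+\rho/(2\mu-1)=1/(2\mu-1)$, induction shows that $\widehat F$ has total mass one and total variation
\begin{equation}\label{eq:tv}
\|\widehat F\|\le 1/(2\mu-1)\qquad(\mu>1/2).
\end{equation}

The same construction applies to a pair in a general hierarchy. The ``events'' are now the components with $s_q\ne0$. Such a component is observed when both patients are ascertained on it, and its probability is the product of their two values of $g_q$. We use the weights in \eqref{eq:F} to average the verdicts $s_q$, counting the final mass as a tie. By identity \eqref{eq:parts} below, this pair score is unbiased for $\Delta$. By \eqref{eq:tv}, it is bounded by $1/(2\mu^2-1)$ when $\mu>1/\sqrt2$. Smaller $\mu$ requires the regularized weights of Appendix A3.

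\section{Finite-sample and minimax properties}

\subsection{Event hierarchies}

\begin{theorem}
Consider an event hierarchy under (A1) and (A2) with $\mu\ge1/2$. For every $Q$ and every outcome law, $\widehat\pi_t$, $\widehat\pi_c$ and $\widehat\Delta$ are unbiased, and
\begin{equation}\label{eq:var}
\Var(\widehat\Delta)\le\frac{1+3\rho-(1-\rho)\Delta^2}{n-1}+\frac{48}{n^2}\sum_{j=0}^{Q}\rho^j .
\end{equation}
The variances of $\widehat\pi_t$ and $\widehat\pi_c$ are at most one quarter of this bound evaluated at $\Delta=0$.

Under (A1) and (A2$'$), the same statements hold conditionally on the unordered censoring times of each component and arm, with $\widehat\mu$ in place of $\mu$, whenever $\widehat\mu\ge1/2$.
\end{theorem}

Here $1+3\rho=(3-2\mu)/\mu$, and for $\mu>1/2$ the sum in \eqref{eq:var} is at most $\mu/(2\mu-1)$. The bound is therefore free of $Q$. Under (A2$'$) it can be computed from the censoring records alone, on setting $\Delta=0$.

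\begin{corollary}
Let $\mu>1/2$, and allow $Q$ and the outcome law to vary with $n$.

(a) Under (A1) and (A2), $\sqrt n(\widehat\Delta-\Delta)/\widehat\sigma$ is asymptotically standard normal, provided $n\Var(\widehat\Delta)$ stays bounded away from zero. Here $\widehat\sigma^2$ is the sum of the sample variances of the row means and the column means of the $n\times n$ matrix of pair scores.

(b) Under (A1) and (A2$'$), suppose that $\Pr(C_q\ge\tau)\ge\mu$ for all components in both arms and that $\log Q=o(n)$. Then $\widehat\Delta$, truncated to $[-1,1]$, has mean squared error at most $\{(3-2\mu)/\mu+o(1)\}/n$, uniformly in the outcome law.
\end{corollary}

The proof of (a) applies jointly to $(\widehat\pi_t,\widehat\pi_c)$, so the delta method gives the usual intervals for the win ratio and win odds.

For a class $\mathcal C$ of hierarchies, define the minimax risk
\[
\Risk_n^{\mathcal C}(\mu)=\sup_{\text{designs}}\ \inf_{\widetilde\Delta}\ \sup_{P}\ \E_P(\widetilde\Delta-\Delta)^2 .
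\]
A design consists of a depth $Q$, comparison rules in $\mathcal C$, and a known censoring mechanism satisfying (A2). The infimum is over all estimators, and $P$ ranges over all laws of outcomes and covariates in the two arms. We write $\Risk^{\mathcal C}_{n,Q}$ when the depth is at most $Q$. Constants implied by $\lesssim$ and $\asymp$ depend only on $\mu$, and these bounds refer to all sufficiently large $n$.

\begin{theorem}
(a) If $1/2\le\mu\le1$, then
\[
\lim_{n\to\infty}n\,\Risk_n^{\mathrm E}(\mu)=\frac{3-2\mu}{\mu}.
\]
For $\mu>1/2$, signed tie weighting attains this limit.

(b) If $\mu<1/2$, then
\[
n^{-\mu/(1-\mu)}(\log n)^{-2}\lesssim\Risk_n^{\mathrm E}(\mu)\lesssim n^{-\mu/(1-\mu)}\log n .
\]
The lower bound holds already at a depth of order $(\log n)^3$.
\end{theorem}

Root-$n$ estimation at all depths is thus possible if and only if $\mu\ge1/2$. The constant in (a) is approached as the depth grows. A single component already has minimax constant $1/\mu$ under erasure. So for $\mu>1/2$ and each fixed $Q$, signed tie weighting is asymptotically within a factor $3-2\mu<2$ of minimax.

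\subsection{Ordered components and equivalence margins}

\begin{theorem}
Let $0<\mu<1$ and $\kappa=2\mu^2/(1-\mu^2)$.

(a) For ordered hierarchies,
\[
\Risk^{\mathrm O}_{n,Q}(\mu)\lesssim n^{-\min\{1,\;\mu/(1-\mu)\}}(\log n)^3\log(nQ).
\]
The exponent cannot be improved once $Q$ exceeds a constant multiple of $(\log n)^3$.

(b) For general hierarchies, $\Risk_n^{\mathrm G}(\mu)\asymp n^{-1}$ if $\mu>1/\sqrt3$. If $\mu\le1/\sqrt3$, then
\[
n^{-\kappa}(\log n)^{-2}\lesssim\Risk_n^{\mathrm G}(\mu)\lesssim n^{-\kappa}\log n .
\]
The lower bound holds for survival components with a common equivalence margin and depth at most $n^7$.
\end{theorem}

For $\mu<1/\sqrt3$ we have $\kappa<\min\{1,\mu/(1-\mu)\}$. At polynomial depth, margins therefore make the problem harder by a power of $n$. The reason is that exact ties are transitive, so patients who share their leading outcomes can pool information. Ties within a margin are not transitive, and each pair can be decided on its own set of components. The data then behave like $n^2$ separate pairs in which each component is seen with probability $\mu^2$.

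\subsection{Adding common dropout}

Suppose that a dropout time $C_{\mathrm d}$ also censors all components of an event hierarchy, and that $C_{\mathrm d}\wedge\tau$ is recorded. Given the arm and $Z$, assume that the outcome vector and $C_{\mathrm d},C_1,\dots,C_Q$ are mutually independent, with known censoring laws. Assume also that $G_{\mathrm d}(t\mid Z)=\Pr(C_{\mathrm d}\ge t\mid Z)$ is at least $\gamma>0$ at $t=\tau$.

Let $\widehat F^{\,t}$ be \eqref{eq:F} computed from the ascertained events that occur by time $t$. It is observable for $t\le C_{\mathrm d}$. Weighting its increments, as Bang and Tsiatis (2000) do for accumulating costs, gives
\[
\widetilde F=\delta_{Q\tau}+\int_{[0,\tau)}\frac{\Ind{C_{\mathrm d}\ge t}}{G_{\mathrm d}(t\mid Z)}\,d\widehat F^{\,t}.
\]

\begin{proposition}
Let $\mu>1/2$. Using $\widetilde F$ in \eqref{eq:stw} gives unbiased estimators, and $\|\widetilde F\|\le(2/\gamma-1)/(2\mu-1)$. Corollary 1(a) continues to hold. The minimax constant over all depths in this model is $(3-2\mu)/(\gamma\mu)$.
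\end{proposition}

The case $\mu=1$ is the common censoring setting of Fang and Li (2026a). A hospitalization is credited when it is seen, and the credit is withdrawn with a larger weight if death is seen later. Censoring-induced ties thus contribute with no copula or other outcome model. The minimax constant is attained by a simpler estimator that uses only patients who do not drop out; we do not claim it for $\widetilde F$.

\section{Numerical comparison}

The gain at moderate depth can be computed exactly. Suppose nobody has an event on the first $Q-1$ components. On the last, every control has an event at $\tau/2$, while a treated patient has an event at $\tau/4$ with probability $1/2$ and none otherwise. Under erasure, inverse probability weighting uses only patients ascertained on all $Q$ components. With or without normalized weights, its asymptotic variance is $\mu^{-Q}/n$. Table 1 compares this with the leading term of \eqref{eq:var}, which holds at every law and depth. Since $\mu^{-3}=(1+\rho)^3\ge1+3\rho$, signed tie weighting has the smaller worst-case asymptotic variance for every $Q\ge3$ and $1/2<\mu<1$.

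\begin{table}[htbp]
\centering
\caption{Asymptotic variance of the net benefit estimator, multiplied by $n$.}
\begin{tabular}{cccccc}
\toprule
 & Signed tie weighting & \multicolumn{4}{c}{Inverse probability weighting, at the law above}\\
$\mu$ & (upper bound, any law and depth) & $Q=3$ & $Q=5$ & $Q=7$ & $Q=12$\\
\midrule
0.9 & 1.33 & 1.37 & 1.69 & 2.09 & 3.54\\
0.8 & 1.75 & 1.95 & 3.05 & 4.77 & 14.55\\
0.7 & 2.29 & 2.92 & 5.95 & 12.14 & 72.25\\
0.6 & 3.00 & 4.63 & 12.86 & 35.72 & 459.39\\
\bottomrule
\end{tabular}
\end{table}

\section{Discussion}

A joint outcome model is not needed to use comparisons that lie behind an unconfirmed tie. When each component is ascertained more often than not, signed weights remove the geometric cost of depth, and for survival hierarchies they do so with the best possible worst-case constant. Bound \eqref{eq:var} also provides a variance for sample size planning that requires no assumption about dependence among components.

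The results have limits. They concern worst-case risk, so a correct outcome model can give smaller variance at a particular law, and so can IPCW. Signed estimates can leave the parameter range in small samples. Condition (A2) requires each component to remain observable after another is missed, so missingness that affects all components together must be treated as dropout. Estimated censoring laws are covered only under (A2$'$), and the other upper bounds take the ascertainment probabilities as known. The lower bound for margins uses very deep hierarchies: it limits guarantees that hold at every depth and says little about small $Q$. Logarithmic gaps remain in Theorems 2(b) and 3, including at $\mu=1/\sqrt3$. We have not reported simulations or a data analysis.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bang, H. and Tsiatis, A. A. (2000). Estimating medical costs with censored data. \emph{Biometrika} 87, 329--343.

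Buyse, M. (2010). Generalized pairwise comparisons of prioritized outcomes in the two-sample problem. \emph{Statistics in Medicine} 29, 3245--3257.

Cui, Y. et al.\ (2025). An IPCW adjusted win statistics approach in clinical trials incorporating equivalence margins to define ties. arXiv:2506.03050.

De, A., O'Donnell, R. and Servedio, R. (2017). Sharp bounds for population recovery. arXiv:1703.01474.

Dong, G. et al.\ (2020). The inverse-probability-of-censoring weighting (IPCW) adjusted win ratio statistic: an unbiased estimator in the presence of independent censoring. \emph{Journal of Biopharmaceutical Statistics} 30, 882--899.

Dvir, Z., Rao, A., Wigderson, A. and Yehudayoff, A. (2012). Restriction access. \emph{Innovations in Theoretical Computer Science}, 19--33.

Fang, X. and Li, F. (2026a). Making censored pairs count: conditional tie weighting for win statistics with composite survival endpoints. arXiv:2605.26507.

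Fang, X. and Li, F. (2026b). Doubly robust win statistics for hierarchical survival endpoints in individual- and cluster-randomized trials. arXiv:2611.05853.

Finkelstein, D. M. and Schoenfeld, D. A. (1999). Combining mortality and longitudinal measures in clinical trials. \emph{Statistics in Medicine} 18, 1341--1354.

Good, I. J. and Toulmin, G. H. (1956). The number of new species, and the increase in population coverage, when a sample is increased. \emph{Biometrika} 43, 45--63.

Liu, Y., Barnhart, H., O'Brien, S., Lokhnygina, Y. and Matsouaka, R. A. (2026). Estimation and inference for win measures with multiple ordinal endpoints subject to missingness. arXiv:2605.27085.

Mao, L. (2024). Defining estimand for the win ratio: separate the true effect from censoring. \emph{Clinical Trials} 21, 584--594.

Moitra, A. and Saks, M. (2013). A polynomial time algorithm for lossy population recovery. arXiv:1302.1515.

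Oakes, D. (2016). On the win-ratio statistic in clinical trials with multiple types of event. \emph{Biometrika} 103, 742--745.

Orlitsky, A., Suresh, A. T. and Wu, Y. (2016). Optimal prediction of the number of unseen species. \emph{Proceedings of the National Academy of Sciences} 113, 13283--13288.

Pocock, S. J., Ariti, C. A., Collier, T. J. and Wang, D. (2012). The win ratio: a new approach to the analysis of composite endpoints in clinical trials based on clinical priorities. \emph{European Heart Journal} 33, 176--182.

Polyanskiy, Y., Suresh, A. T. and Wu, Y. (2017). Sample complexity of population recovery. \emph{Proceedings of Machine Learning Research} 65, 1589--1618.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.
\endgroup

\appendix
\renewcommand{\thesection}{Appendix A\arabic{section}}

\section{Proof of Proposition 1}

Let every control have a single event, on component $Q$ at time $\tau/2$. Under $P$, let treated patients have no events, so that $\pi_t=1$. Under $P'$, let each treated patient have a single event at time $\tau/4$ on a uniformly chosen component, so that $\pi_t=0$. A nonnegative unbiased estimator vanishes almost surely under $P'$.

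Take any data set that is possible under $P$ and in which every treated patient has an erased component. It also has positive probability under $P'$. So under $P$ the estimator vanishes outside an event of probability at most $n\mu^Q$. Its mean is one, and by the Cauchy--Schwarz inequality its second moment is at least $1/(n\mu^Q)$.

For a pair score, apply this argument with $n=1$. The conditional mean of the score given the treated record has mean one and vanishes outside an event of probability $\mu^Q$. Its variance is therefore at least $\mu^{-Q}-1$. By the Hoeffding decomposition, the average over pairs has variance at least $1/n$ times this. \qed

\section{Proof of Theorem 1 and Corollary 1}

Under (A2$'$), all expectations are conditional on the unordered censoring times, and $\rho$ is computed from $\widehat\mu$. This conditioning leaves the outcome law and the independence of the arms unchanged.

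Put $d_0=\delta_{V_1}$, $d_j=\delta_{V_{j+1}}-\delta_{V_j}$ for $1\le j\le D$, and $d_j=0$ for $j>D$. Summation by parts in \eqref{eq:F} gives
\begin{equation}\label{eq:parts}
\widehat F=d_0+\sum_{j=1}^{D}\varepsilon_jd_j .
\end{equation}

\emph{Step 1: moments of the weights.} Condition on the outcomes and covariates in one arm, and index patients by $i$. For $j,j'\ge1$ and $i\ne i'$, we claim that
\begin{equation}\label{eq:mom}
\E\varepsilon_{ij}=0,\qquad \E\varepsilon_{ij}^2\le\rho^j,\qquad
|\E\varepsilon_{ij}\varepsilon_{i'j}|\le\Bigl(\frac{\rho}{n-1}\Bigr)^j,\qquad
\E\varepsilon_{i1}\varepsilon_{i'1}\le0 .
\end{equation}
We also claim that weights with $j\ne j'$ are uncorrelated, whether or not they belong to the same patient.

Under (A2), $t_j$ has conditional mean zero and conditional second moment $1/g_{(j)}-1\le\rho$, given the records of the earlier components. Patients are independent, so all the claims follow.

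Under (A2$'$), the censoring times of each component are a uniform random permutation of fixed values, independently across components. The factor $1-\Ind{C_{iq}\ge T_{iq}}/\widehat G_{q,a}(T_{iq})$ has mean zero and second moment $1/\widehat G_{q,a}(T_{iq})-1\le\rho$. By the covariance formula for sampling without replacement, the factors of two different patients on component $q$ have covariance
\[
-\frac1{n-1}\Bigl\{\frac1{\widehat G_{q,a}(T_{iq}\wedge T_{i'q})}-1\Bigr\}\in\Bigl[-\frac{\rho}{n-1},0\Bigr].
\]
Each $\varepsilon_{ij}$ is a product of factors over a set of $j$ components. If two such sets differ, the two products are uncorrelated. If they coincide, the expectation factorizes over components. This proves the claims.

Let $F_a$ be the law of $V$ in arm $a$, and let $\bar F_a$ be the average of the $\widehat F_{ai}$. By \eqref{eq:parts} and \eqref{eq:mom}, $\E\bar F_a=F_a$. Since the arms are independent, the estimators are unbiased.

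\emph{Step 2: linear functionals.} Write $H\phi=\int\phi\,dH$. For bounded $\phi$, put $\beta_{ij}=d_{ij}\phi$. Then
\[
(\bar F_a-F_a)\phi=\frac1n\sum_i(\beta_{i0}-F_a\phi)+\frac1n\sum_i\sum_{j\ge1}\varepsilon_{ij}\beta_{ij},
\]
and the two terms are uncorrelated. We have $\sum_{i\ne i'}|\beta_{ij}\beta_{i'j}|\le(n-1)\sum_i\beta_{ij}^2$. By \eqref{eq:mom}, the conditional second moment of the second term is therefore at most
\[
\frac1{n^2}\sum_i\sum_{j\ge1}\rho^j\{1+(n-1)^{1-j}\}\beta_{ij}^2 .
\]
Consequently
\begin{equation}\label{eq:gen}
\E\{(\bar F_a-F_a)\phi\}^2\le\frac2n\,\E\sum_{j\ge0}\rho^j(d_j\phi)^2 .
\end{equation}

Now suppose that $\phi\le1$ is nondecreasing. Then $\beta_{ij}\ge0$ for $j\ge1$, and $\sum_{j\ge1}\beta_{ij}\le1-\phi(V_{i1})$. The cross terms with $j=1$ are nonpositive and can be dropped. For $j\ge2$ the factor in braces is at most $n/(n-1)$. Since $\rho\le1$,
\begin{equation}\label{eq:mono}
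\E\{(\bar F_a-F_a)\phi\}^2\le\frac{\Var\,\phi(V)+\rho\,\E\{1-\phi(V)\}^2}{n-1}.
\end{equation}

\emph{Step 3: the two-sample statistic.} Let $s(H,H')=\iint\sgn(x-y)\,dH(x)\,dH'(y)$. Define $\phi_1(x)=s(\delta_x,F_0)$ and $\phi_0(y)=-s(F_1,\delta_y)$. Both are nondecreasing and at most one. We have
\[
\widehat\Delta-\Delta=(\bar F_1-F_1)\phi_1-(\bar F_0-F_0)\phi_0+s(\bar F_1-F_1,\bar F_0-F_0),
\]
and the three terms are uncorrelated.

Let $u=\phi_1(V)$ for a treated patient and $v=\phi_0(V)$ for a control. Then $\E u=\Delta$ and $\E v=-\Delta$. The Hoeffding decomposition of the complete-data verdict gives $\Var\,u+\Var\,v\le1-\Delta^2$. Also
\[
\E(1-u)^2+\E(1-v)^2=\Var\,u+\Var\,v+2+2\Delta^2 .
\]
By \eqref{eq:mono}, the first two terms have total variance at most
\[
\frac{(1+\rho)(1-\Delta^2)+2\rho(1+\Delta^2)}{n-1},
\]
which is the first term of \eqref{eq:var}.

For the third term, apply \eqref{eq:gen} to one arm and then to the other. Its second moment is at most
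\[
\frac4{n^2}\,\E\sum_{j,k\ge0}\rho^{j+k}s(d_j,d'_k)^2,
\]
where $d_j$ and $d'_k$ belong to independent treated and control patients. For each $j$, the function $y\mapsto s(d_j,\delta_y)$ takes values in $[-1,1]$ or in $[0,2]$, and has total variation at most $4$. The term with $k=0$ is one value of this function. The terms with $k\ge1$ are its increments over consecutive intervals. Hence $\sum_ks(d_j,d'_k)^2\le4+2\cdot4=12$, and \eqref{eq:var} follows.

The same argument applies to the kernels $2\Ind{x>y}-1$ and $1-2\Ind{x<y}$. It gives the bounds for $\widehat\pi_t$ and $\widehat\pi_c$. \qed

\begin{proof}[Proof of Corollary 1]
(a) By \eqref{eq:tv}, $\widehat\Delta$ is a two-sample U-statistic with kernel bounded by $(2\mu-1)^{-2}$. Its degenerate part has variance $O(n^{-2})$, and its bounded projections satisfy Lyapunov's condition. Each row or column mean differs from the corresponding projection by $O(n^{-1})$ in mean square. Hence $\widehat\sigma^2-n\Var(\widehat\Delta)\to0$ in probability. All these bounds are uniform in $Q$ and the outcome law.

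(b) Fix $0<\eta<\mu-1/2$. Hoeffding's inequality gives $\Pr(\widehat\mu<\mu-\eta)\le2Qe^{-2n\eta^2}=o(1/n)$. Apply Theorem 1 on the complementary event, and then let $\eta\downarrow0$.
\end{proof}

\section{Regularized weights}

Under (A2), retain each ascertained component with probability $\mu/g_q$. Given the outcomes and everything generated on earlier components, the retention probability is exactly $\mu$. The retention indicators are therefore i.i.d.\ Bernoulli$(\mu)$ and independent of the outcomes. The estimators in Appendix A4 use only the retained data.

For a finite list $\sigma=(\sigma_1,\dots,\sigma_D)$ and a sequence $c=(c_0,c_1,\dots)$, put $\langle c,\sigma\rangle=\sum_{j<D}c_j\sigma_{j+1}$. Let $\sigma^{[p]}$ be the list obtained by keeping each entry independently with probability $p$. Let $e_0=(1,0,0,\dots)$, so that $\langle e_0,\sigma\rangle$ is the first entry. The next lemma damps the alternating weights, in the spirit of Orlitsky et al.\ (2016). The same damping works for a patient and for a pair.

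\begin{lemma}
For every sufficiently large integer $L$ there are sequences $c^\nu$, indexed by $\nu\in\{\mu^2,\mu,1\}$, with the following properties.
\begin{enumerate}
\item[(i)] $\E\langle c^{p\nu},\sigma^{[p]}\rangle=\langle c^\nu,\sigma\rangle$ whenever $p\le1$ and both $\nu$ and $p\nu$ are indices.
\item[(ii)] $\|c^1-e_0\|_1\lesssim\sqrt L\,e^{-L/2}$.
\item[(iii)] $\|c^\nu\|_1\lesssim1+\sqrt L\,e^{L\{1/(2\nu)-1\}}$ if $\nu\ne1/2$, and $\|c^\nu\|_1\lesssim L^{3/2}$ if $\nu=1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
\theta(y)=\Bigl(1+\frac{1+y}{L}\Bigr)^{-L^2},\qquad
\psi(y)=\frac{y}{1+y}\{1-\theta(y)\},\qquad
\sum_{j\ge0}c_j^\nu x^{j+1}=\psi\Bigl(\frac{x}{\nu(1-x)}\Bigr).
\]
The function $\psi$ is rational, vanishes at zero and is finite at infinity. Its only pole is at $-(L+1)$.

The coefficient of $\sigma_{m+1}$ in $\E\langle c,\sigma^{[p]}\rangle$ is $b_m=p\sum_j\binom mjp^j(1-p)^{m-j}c_j$. Summing over $m$ gives
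\[
\sum_mb_mx^{m+1}=\sum_jc_j(x')^{j+1},\qquad x'=\frac{px}{1-(1-p)x}.
\]
Since $x'/(1-x')=px/(1-x)$, part (i) follows.

Put $r_0=1+1/(4L)$ and $y=x/\{\nu(1-x)\}$. The circle $|x|=r_0$ maps to the circle with real diameter
\[
\Bigl[-\frac{4L+1}{\nu},\ -\frac{r_0}{\nu(1+r_0)}\Bigr],
\]
and its interior maps to the exterior of that circle. For large $L$, the pole $-(L+1)$ lies on this diameter and is closer to the right endpoint. Since $r_0/(1+r_0)\le1/2+1/(16L)$, on $|x|=r_0$ we obtain
\[
|\theta(y)|\le\Bigl[1+\frac1L\Bigl\{1-\frac1{2\nu}-\frac1{16\nu L}\Bigr\}\Bigr]^{-L^2}\lesssim e^{L\{1/(2\nu)-1\}}.
\]
On the same circle, $y/(1+y)=x/\{\nu+(1-\nu)x\}$ has modulus $\lesssim1$ if $\nu\ne1/2$, and $\lesssim L$ if $\nu=1/2$.

If $f=\sum_jf_jx^j$ is analytic on $|x|\le r_0$, the Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_j|f_j|\le(1-r_0^{-2})^{-1/2}\sup_{|x|=r_0}|f|\lesssim\sqrt L\,\sup_{|x|=r_0}|f| .
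\]
For $\nu\le1/2$, apply this to $\psi(y)$. For $\nu>1/2$, apply it to $y\theta(y)/(1+y)$, which is then analytic on the disc for large $L$. The remaining term $x/\{\nu+(1-\nu)x\}$ has coefficient norm $1/(2\nu-1)$, and equals $x$ when $\nu=1$. This proves (ii) and (iii).
\end{proof}

\section{Upper bounds in Theorems 2 and 3}

We use the following form of the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality. Over a nested family of events, the largest deviation between empirical and true probabilities has root mean square $O(n^{-1/2})$, with an absolute constant.

\emph{Theorem 2(a).} For $\mu>1/2$, use Theorem 1. For $\mu=1/2$, put $\eta=n^{-2/3}$ and $\mu'=1/\{2(1-\eta)\}$. Apply \eqref{eq:F} to the retained events with $g=\mu'$.

Retention with probability $1/2$ can be generated in two stages. First delete each event with probability $\eta$, and then ascertain each component with probability $\mu'$. Theorem 1 applies to the outcome law after deletion, with $\rho=1-2\eta$. Deletion changes a patient's position with probability at most $\eta$, so it changes $\Delta$ by at most $4\eta$. The risk is therefore at most
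\[
\frac4{n-1}+\frac{24}{\eta n^2}+16\eta^2=\frac{4+o(1)}n .
\]

\emph{Theorem 2(b).} Take $L=\lceil\{\mu/(1-\mu)\}\log n\rceil$. In each arm, for $x<Q\tau$, put
\[
\widehat H(x)=\frac1n\sum_i\sum_{j\ge0}c_j^\mu\,\Ind{\text{patient $i$ has a $(j+1)$th retained event, at a position}\le x}.
\]
By Lemma 1(i), its bias for $\Pr(V\le x)$ is at most $\|c^1-e_0\|_1$. Apply DKW for each $j$, and then Minkowski's inequality. The largest error over $x$ has root mean square
\[
\lesssim\|c^1-e_0\|_1+\|c^\mu\|_1n^{-1/2}\lesssim\sqrt{\log n}\;n^{-\mu/\{2(1-\mu)\}}.
\]
Replace $\widehat H$ by its running maximum, truncate to $[0,1]$, and place the remaining mass at $Q\tau$. The result is a distribution function whose largest error is no greater. Changing either arm's distribution function by $\epsilon$ in supremum norm changes $\Delta$ by at most $2\epsilon$. The plug-in estimator therefore has the stated risk.

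\emph{Theorem 3(a).} Use the same $L$, and work in one arm. For a string $z\in\mathbb R^k$, let $H^+(z)$ and $H^-(z)$ be the probabilities that $(Y_1,\dots,Y_k)$ is lexicographically above and below $z$. Put $m=1-H^+-H^-$, the probability of equality. Define
\[
\widehat H^\pm(z)=\frac1n\sum_i\sum_{j\ge0}c_j^\mu\,\Ind{\text{the $(j+1)$th retained disagreement of patient $i$ with $z$ has sign }\pm},
\]
and $\widehat m=1-\widehat H^+-\widehat H^-$. The bias of $\widehat H^\pm$ is at most $\|c^1-e_0\|_1$.

Fix $z$, $j$ and the sign. The events that define $\widehat H^\pm$ at the extensions $(z,v)$ are nested in $v\in\mathbb R$. Changing one patient changes $\widehat H^\pm$ by at most $2\|c^\mu\|_1/n$. Put
\[
\epsilon=\|c^1-e_0\|_1+B(1+\|c^\mu\|_1)\sqrt{\log(nQ)/n},
\]
where $B\ge1$ is a large absolute constant. By DKW and the bounded differences inequality, the errors at all extensions of $z$ are at most $\epsilon$, except with probability $(nQ)^{-2}$. We may assume $\epsilon\le1$. At most $Q/\epsilon$ strings of length below $Q$ have $m(z)\ge\epsilon$. With probability at least $1-1/n$, the error bound therefore holds at the extensions of all these strings. We work on this event.

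Grow a tree as in Dvir et al.\ (2012). Keep the empty string. Keep an extension $(z,v)$ of a kept string if its length is below $Q$ and $\widehat m(z,v)\ge3\epsilon$. By induction, every kept string has $m\ge\epsilon$. Choose any law $\widetilde P$ whose values of $H^\pm$ are within $\epsilon$ of $\widehat H^\pm$ at all extensions of kept strings. The true law qualifies. Off the event, if no law qualifies, choose $\widetilde P$ arbitrarily.

For $y\in\mathbb R^Q$, let $z$ be its shortest prefix that is not kept. The values of $H^\pm(z)$ under $\widetilde P$ and under the true law differ by at most $2\epsilon$. If $z\ne y$, then $m(z)<5\epsilon$ under both laws, so $H^\pm(y)-H^\pm(z)\in[0,5\epsilon]$ under both. Hence the two values of $H^\pm(y)$ differ by at most $7\epsilon$, for every $y$.

The net benefit is the integral of $H^+-H^-$ for the treated arm against the control law, and a symmetric formula holds with the arms exchanged. Replacing one arm at a time, the plug-in estimator has error at most $28\epsilon$. Its risk is at most $(28\epsilon)^2+8/n$, and Lemma 1 gives the stated bound.

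\emph{Theorem 3(b).} For $\mu>1/\sqrt2$, the bounded unbiased pair score of Section 2.3 has risk $\lesssim1/n$. Otherwise take $L=\lceil\kappa\log n\rceil$. For a pair, let $\sigma$ list the nonzero verdicts $s_q$ in priority order. Let $\widehat\sigma$ be the sublist on components retained for both patients. We average the score $\langle c^{\mu^2},\widehat\sigma\rangle$ over all pairs.

The score is bounded by $\|c^{\mu^2}\|_1$. By Lemma 1(i), averaging over one patient's retention indicators turns it into a score with coefficients $c^\mu$. Its two Hoeffding projections are therefore bounded by $\|c^\mu\|_1$. Averaging over both patients' indicators gives $\langle c^1,\sigma\rangle$. The risk is thus at most
\[
\|c^1-e_0\|_1^2+\frac{2\|c^\mu\|_1^2}{n}+\frac{\|c^{\mu^2}\|_1^2}{n^2}.
\]
We have
\[
\kappa(\mu^{-2}-2)-2=-\kappa,\qquad \kappa(\mu^{-1}-2)-1=-\kappa-\frac{1-\mu}{1+\mu}.
\]
Lemma 1 now bounds the risk by a constant times $n^{-1}+n^{-\kappa}\log n$. The extra terms $L^3/n$ at $\mu=1/2$ and $L^3/n^2$ at $\mu^2=1/2$ are of smaller order. Finally, $\kappa>1$ exactly when $\mu>1/\sqrt3$. \qed

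\section{Lower bounds in Theorems 2 and 3}

Throughout, censoring follows the erasure mechanism. The lower bound of order $1/n$ holds already for a single binary component.

\emph{The constant in Theorem 2(a).} Take $Q=2K+1$, and let all events occur at time $\tau/2$. Every treated patient has an event on component $Q$. With probability $\alpha$, a treated patient also has one event on a uniformly chosen component among $1,\dots,K$. With probability $\beta$, a control has one event on a uniformly chosen component among $K+1,\dots,2K$, and otherwise has none. Then
\[
\Delta=2(1-\alpha)\beta-1 .
\]
Let $\bar R$ be the fraction of a block of $K$ components that is not erased. Given the erasure pattern, the treated patient's block shows an event with probability $\alpha\bar R$. The location of that event carries no further information. The Fisher information for $\alpha$ is therefore
\[
I_K(\alpha)=\E\frac{\bar R}{\alpha(1-\alpha\bar R)}\longrightarrow\frac{\mu}{\alpha(1-\alpha\mu)}\qquad(K\to\infty),
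\]
and the information for $\beta$ is $I_K(\beta)$.

For fixed $K$ and $\alpha,\beta\in(0,1)$, this is a regular model on a finite sample space. The local asymptotic minimax theorem (van der Vaart, 1998, Theorem 8.11) bounds the limiting normalized maximum risk of any estimator below by the inverse-information variance. Thus
\[
\liminf_nn\Risk_n^{\mathrm E}(\mu)\ge\frac{4\beta^2}{I_K(\alpha)}+\frac{4(1-\alpha)^2}{I_K(\beta)}.
\]
Set $\alpha=1/2$, let $K\to\infty$, and then let $\beta\uparrow1$. The right side tends to $(2-\mu)/\mu+(1-\mu)/\mu=(3-2\mu)/\mu$.

The remaining lower bounds use the next lemma. Its construction follows Polyanskiy et al.\ (2017), in a form that needs only polylogarithmically many components.

\begin{lemma}
Fix $\nu\in(0,1)$. For large $N$, put $\lambda=\nu\log N/\{2(1-\nu)\}$ and $K=\lceil\lambda^2\log N\rceil$. There are laws $\alpha_+$ and $\alpha_-$ on $\{0,1,\dots\}$ such that
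\[
\alpha_+(0)-\alpha_-(0)\ge\frac{e^{-\lambda}}{2\lambda}=\frac{N^{-\nu/\{2(1-\nu)\}}}{2\lambda}
\]
and the following holds. Draw a number of balls from $\alpha_\pm$ and place them independently and uniformly in $K$ cells. For each cell, independently with probability $\nu$, reveal whether it is occupied. The total variation distance between the two laws of $N$ independent repetitions tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Let $\Phi(w)=\exp\{-\lambda(1+w)/(1-w)\}$ and $r=1-1/\lambda$. Put $h(z)=\Phi(rz)-\Phi(r)=\sum_mh_mz^m$. Since $|\Phi|\le1$ on the unit disc, $|h_m|\le r^m$ for $m\ge1$. Also $h(1)=0$, and $h_0=e^{-\lambda}-e^{-\lambda(2\lambda-1)}$ lies in $[e^{-\lambda}/2,1]$. Define
\[
\alpha_0(m)=r^m/\lambda,\qquad\alpha_\pm(m)=\alpha_0(m)\pm h_m/(2\lambda).
\]
These are probability distributions with $\alpha_\pm\ge\alpha_0/2$, and they have the required separation.

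Keep each ball independently with probability $p=\nu+1/\lambda$. This thinning replaces the argument $z$ of a generating function by $1-p+p\zeta$. It turns $\alpha_0$ into the geometric law $(1-\omega)\omega^j$, where $\omega=pr/(1-r+pr)$ and $1-\omega\ge1/\lambda$. By Parseval's identity, the chi-squared divergence between the thinned versions of $\alpha_+$ and $\alpha_-$ is at most
\[
\frac2\lambda\sup_{|\zeta|\le\omega^{-1/2}}|h(1-p+p\zeta)|^2 .
\]
We have $\omega^{-1/2}\le1+(1-r)/(2pr)$. So $w=r(1-p+p\zeta)$ ranges over a disc whose real diameter lies in $[1-2p',1)$, where $p'=\nu+2/\lambda$. This disc contains $r$, and on it
\[
\mathrm{Re}\,\frac{1+w}{1-w}\ge\frac{1-p'}{p'} .
\]
Hence $|h|\le2e^{-\lambda(1-p')/p'}=O(N^{-1/2})$, and the divergence is $O\{1/(\lambda N)\}$. The total variation distance between $N$ independent thinned counts therefore tends to zero.

Now condition on the set of revealed cells, and let $\bar R$ be their fraction. The number of balls in those cells is a thinning with probability $\bar R$. Given that number, the balls are placed uniformly among the revealed cells. If $\bar R\le p$, the observation can thus be generated from the $p$-thinned count by a randomization that does not depend on the hypothesis. Finally, $\Pr(\bar R>p)\le e^{-2K/\lambda^2}\le N^{-2}$, so $\bar R\le p$ in all $N$ repetitions with probability tending to one.
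\end{proof}

We use Le Cam's two-point bound. If two laws at total variation distance $\mathrm{TV}$ have targets that differ by $\delta$, every estimator has risk at least $\delta^2(1-\mathrm{TV})/8$ under one of them.

\emph{Theorems 2(b) and 3(a).} Apply Lemma 2 with $\nu=\mu$ and $N=n$, and take $Q=K+1$. A treated patient has an event at $\tau/2$ on each occupied cell among the first $K$ components, and none on the last. Every control has a single event, on the last component. In both class E and class O, the treated patient wins if there are no balls and loses otherwise. Thus $\Delta=2\alpha_\pm(0)-1$. Le Cam's bound gives risk $\gtrsim n^{-\mu/(1-\mu)}(\log n)^{-2}$.

\emph{Theorem 3(b).} Apply Lemma 2 with $\nu=\mu^2$ and $N=n^2$. Each arm is uniform on $M=n^3$ types. For every treated type $b$ and control type $b'$, create a block of $K$ components, and place one further component after all the blocks. Then $Q=M^2K+1\le n^7$ for large $n$.

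Components take values in $\{-1,0,1\}$ and are compared with margin $3/2$. Only opposite nonzero values therefore break a tie. The map $y\mapsto\tau/2+y\tau/8$ turns these values into event times with a common margin.

We generate the outcome law at random. Independently for each block $(b,b')$, place balls according to $\alpha_\pm$ and draw independent uniform signs $\xi_1,\dots,\xi_K$. On this block:
\begin{itemize}
\item treated type $b$ has value $\xi_k$ in cell $k$;
\item control type $b'$ has value $-\xi_k$ if cell $k$ is occupied, and $\xi_k$ otherwise;
\item every other type has value zero.
\end{itemize}
On the final component, treated patients have value $1$ and controls have value $-1$.

Types $b$ and $b'$ tie on every block except their own. If their block has no balls, the treated patient wins on the final component. Otherwise the verdict is a uniform sign. The $M^2$ verdicts are independent with mean $\alpha_\pm(0)$, and $\Delta$ is their average. Hence
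\[
\E\{\Delta-\alpha_\pm(0)\}^2\le M^{-2}.
\]

Reveal the types of the sampled patients, which can only help the estimator. With probability at least $1-1/n$, no type is repeated within an arm. In that case, a nonzero entry seen for only one member of its block is a uniform sign, independent of everything else. A cell seen for both members reveals whether it is occupied, together with an independent uniform sign. There are $n^2$ blocks with both members sampled. Their cells are seen for both members independently with probability $\mu^2$.

The data are therefore a randomization, not depending on the hypothesis, of the experiment in Lemma 2. So the two mixture laws of the data are at total variation distance $o(1)$. If an estimator has maximum risk $\Risk$, Le Cam's bound applied to these mixtures gives
\[
2\Risk+2M^{-2}\ge\frac{1-o(1)}8\{\alpha_+(0)-\alpha_-(0)\}^2\gtrsim n^{-\kappa}(\log n)^{-2}.
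\]
For $\kappa\le1$, the term $M^{-2}=n^{-6}$ is negligible. \qed

\section{Proof of Proposition 2}

Averaging over $C_{\mathrm d}$ replaces every dropout weight by one, so the increments sum to $\widehat F$. Unbiasedness then follows from Theorem 1.

Let $u_1<\dots<u_J$ be the jump times of $\widehat F^{\,t}$. Put $w_l=\Ind{C_{\mathrm d}\ge u_l}/G_{\mathrm d}(u_l\mid Z)$, $w_0=1$, $w_{J+1}=0$ and $\widehat F^{\,u_0}=\delta_{Q\tau}$. Summation by parts gives
\[
\widetilde F=\sum_{l=0}^J(w_l-w_{l+1})\widehat F^{\,u_l}.
\]
The weights rise from one to at most $1/\gamma$ and then drop to zero. Thus $\sum_l|w_l-w_{l+1}|\le2/\gamma-1$, and \eqref{eq:tv} gives the bound on $\|\widetilde F\|$. The proof of Corollary 1(a) uses only unbiasedness and a bounded kernel, so it applies unchanged.

For the minimax constant, keep each patient with $C_{\mathrm d}\ge\tau$ with probability $\gamma/G_{\mathrm d}(\tau\mid Z)$. In each arm this gives an i.i.d.\ sample that satisfies (A2) and has Binomial$(n,\gamma)$ size. Reduce both samples to the smaller size, apply Theorem 1, and truncate the estimate to $[-1,1]$. For each $\eta>0$, the smaller size is at least $(\gamma-\eta)n$ except with exponentially small probability. This gives the upper bound $(3-2\mu)/(\gamma\mu)$.

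For the lower bound, let each patient drop out at time zero with probability $1-\gamma$ in the two-parameter model of Appendix A5. Both Fisher informations are then multiplied by $\gamma$. \qed

\end{document}
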